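\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Def}{Definition}
\newtheorem{cor}{Corollary}
\newtheorem{Quest}{Question}
\title{Ternary cyclotomic polynomials with a prescribed set of coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent
The coefficients of a ternary cyclotomic polynomial $\Phi_{pqr}$ form a set $\{-a,\ldots,b\}$ with $a+b\le p$, and the polynomial is optimal if $a+b=p$. Kosyak, Moree, Sofos and Zhang proved that almost every natural number is the height $\max\{a,b\}$ of an optimal ternary polynomial, and Bachman that every natural number is the height of a ternary one. We prescribe $a$ and $b$ simultaneously. Every pair with $1/3\le b/a\le 3$ occurs, and no pair outside the range $1/6<b/a<6$ does. If $1/2\le b/a\le 2$, then $p$ can be any prime for which $p/\log p$ exceeds a constant multiple of the height. We deduce that for large $p$ the diameter $a+b$ takes every value from $2$ to $p$. For optimal polynomials we show that every large height $h$ is attained with $\asymp h/\log h$ different coefficient sets.
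\end{abstract}

\section{Introduction}
Write the $n^{\text{th}}$ cyclotomic polynomial as
$$\Phi_n(X)=\sum_{j\ge 0}a_n(j)X^j,$$
and let $A\{n\}=\{a_n(j):j\ge 0\}$ be its set of coefficients and $A(n)=\max_j|a_n(j)|$ its height. The polynomial is \emph{ternary} if $n=pqr$ with $2<p<q<r$ primes. In this case neighboring coefficients differ by at most one, by a result of Gallot and Moree \cite{GM}. The first and last coefficients equal $1$, and so does the sum of all of them. Hence
$$A\{pqr\}=\{-a,\ldots,b\}$$
for certain natural numbers $a$ and $b$. Bachman \cite[Corollary 3]{B1} showed that the \emph{diameter} $a+b$ is at most $p$. If equality holds, $\Phi_{pqr}$ is called \emph{optimal}.

The first infinite families of optimal polynomials are due to Bachman \cite{B2}, and further ones to Moree and Ro\c su \cite{MR}. Together with estimates for gaps between primes, these led to the following result.

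\begin{Thm}[Kosyak, Moree, Sofos and Zhang \cite{KMSZ}]
\label{t:KMSZ}
For every $\epsilon>0$, all but $O_\epsilon(x^{3/5+\epsilon})$ of the natural numbers up to $x$ are heights of optimal ternary cyclotomic polynomials.
\end{Thm}

Without optimality more is known. Bachman, Bao and Wu \cite{BBW} proved that of any two consecutive natural numbers at least one is a ternary height, and recently Bachman removed all exceptions.

\begin{Thm}[Bachman \cite{B3}]
\label{t:Bach}
If $p$ is an odd prime and $1\le h\le (p+1)/2$, then $A(pqr)=h$ for arbitrarily large primes $q$ and $r$.
\end{Thm}

The height records only one of the numbers $a$ and $b$. Our aim is to prescribe both, and thus the entire coefficient set.

\begin{Def}
A pair $(a,b)$ of natural numbers \emph{occurs at} the odd prime $p$ if $A\{pqr\}=\{-a,\ldots,b\}$ for some primes $r>q>p$. It \emph{occurs} if it occurs at some prime.
\end{Def}

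The polynomials behind Theorem \ref{t:KMSZ} have $a+b$ prime, and those behind Theorem \ref{t:Bach} have $|a-b|\le 1$. Both families therefore yield a set of pairs of density zero. Our main result gives all pairs in a cone, and shows that a restriction to some cone is necessary.

\begin{Thm}
\label{t:main}
Let $a$ and $b$ be natural numbers.\\
{\rm a)} If $1/3\le b/a\le 3$, then $(a,b)$ occurs at infinitely many primes.\\
{\rm b)} If $(a,b)$ occurs, then $1/6<b/a<6$.
\end{Thm}

\begin{cor}
For every $h\ge 1$, the number of different coefficient sets of ternary cyclotomic polynomials of height $h$ lies between $4h/3-1$ and $5h/3+1$.
\end{cor}

In a smaller cone the prime $p$ can be prescribed as well, as in Theorem \ref{t:Bach}. Since $a+b\le p$, the bound on $a$ and $b$ below is best possible up to a factor $O(\log p)$.

\begin{Thm}
\label{t:uniform}
There is an absolute constant $c>0$ such that $(a,b)$ occurs at the odd prime $p$ whenever $1/2\le b/a\le 2$ and $\max\{a,b\}\le cp/\log p$.
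\end{Thm}

Bachman \cite{B3} also studied which of the $p-1$ conceivable diameters are attained for a given $p$, and proved that at least $(p+1)/2$ of them are. We settle this for large $p$.

\begin{Thm}
\label{t:diam}
For every sufficiently large prime $p$ and every integer $2\le d\le p$, there are primes $r>q>p$ such that $\Phi_{pqr}$ has diameter $d$.
\end{Thm}

Finally we return to optimal polynomials. Let $K(h)$ be the number of $a<h$ for which $\{-a,\ldots,h\}$ is the coefficient set of an optimal ternary polynomial. The construction used for Theorem \ref{t:KMSZ} gives $K(h)\ge 1$ for almost all $h$. We determine the order of magnitude of $K(h)$ for all large $h$.

\begin{Thm}
\label{t:opt}
Put $c_0=2-6\log(4/3)=0.27\ldots$ As $h\to\infty$ we have
$$(c_0+o(1))\frac{h}{\log h}\le K(h)\le \Big(\frac12+o(1)\Big)\frac{h}{\log h}.$$
In particular, the exceptional set in Theorem \ref{t:KMSZ} is finite.
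\end{Thm}

In \S\,\ref{s:formula} we express the coefficients in terms of a real parameter that can be chosen freely when $q$ and $r$ are large. In \S\,\ref{s:families} we evaluate both extreme coefficients in two families, and in \S\,\ref{s:exist} we derive Theorems \ref{t:main}a and \ref{t:uniform}. The proof of Theorem \ref{t:main}b in \S\,\ref{s:upper} is an independent averaging argument. Theorems \ref{t:diam} and \ref{t:opt} require Kloosterman sums and are proved in \S\,\ref{s:inverses}.

We use two results of Kaplan \cite{Kaplan}. If $r\equiv\pm1\pmod{pq}$, then $A(pqr)=1$, so that $(1,1)$ occurs at every odd prime. If $r,s>pq$ are primes with $s\equiv -r\pmod{pq}$, then $A\{pqs\}=-A\{pqr\}$. All our examples have $r>pq$, so in the existence proofs we may assume that $a\le b$.

\section{A formula for ternary coefficients}
\label{s:formula}
In this section and the next, $p$ is an odd prime, and $u,v,w$ are integers with
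$$1\le u\le v<p/2,\qquad w\equiv\pm uv\pmod p.$$
Congruences, also between real numbers, are modulo $p$ unless stated otherwise. We write $\langle t\rangle$ for the residue of $t$ in $[0,p)$, and $[P]$ for $1$ or $0$ according as the statement $P$ is true or false.

\begin{Def}
A \emph{path of slope} $\alpha\in\mathbb R$ is a function $Y:\mathbb Z\to\mathbb R$ such that, for some $x_0\in\mathbb Z$ and $y_0\in\mathbb R$,
$$Y(x)\equiv y_0+m\alpha\quad\text{whenever}\quad x\equiv x_0+mw,\ \ 0\le m<p.$$
Given also a real number $T$, put $Z(x)=T-x-Y(x)$. The pair $(Y,T)$ is \emph{regular} if $Y(x)\not\equiv 0,-u$ and $Z(x)\not\equiv 0,-v$ for all $x$.
\end{Def}

For a regular pair we put
$$\eta(x)=[\langle Y(x)\rangle>p-u],\qquad \zeta(x)=[\langle Z(x)\rangle>p-v],$$
$$\beta(x)=\Big\lfloor\frac{Y(x)}p\Big\rfloor-\Big\lfloor\frac{Y(x+v)}p\Big\rfloor
+\Big\lfloor\frac{T-x-Y(x)}p\Big\rfloor-\Big\lfloor\frac{T-x-Y(x+v)}p\Big\rfloor,$$
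and
\begin{equation}
\label{e:S}
S=\sum_{0\le x<p}\eta(x)\zeta(x)-\sum_{u\le x<u+v}\eta(x)+\sum_{0\le x<u}\beta(x).
\end{equation}
We call $S$ a \emph{value of slope} $\alpha$. It depends on $Y$ and $T$ only modulo $p$. By regularity it is unchanged under small perturbations of $\alpha$, $y_0$ and $T$.

If $0<Y(x)-Y(x+v)<p$, and $J_x$ denotes the interval $(Y(x+v),Y(x))$, then
\begin{equation}
\label{e:beta}
\beta(x)=[J_x\text{ meets }p\mathbb Z]-[J_x\text{ meets }T-x+p\mathbb Z].
\end{equation}

\begin{Lem}
\label{l:bounds}
The integers $x$ with $\eta(x)\zeta(x)=1$ lie in $u+v$ consecutive residue classes, and
\begin{equation}
\label{e:bounds}
-u-\sum_{u\le x<v}\eta(x)\le S\le u+\sum_{u+v\le x<p}\eta(x)\zeta(x).
\end{equation}
In particular, $-v\le S\le 2u+v$.
\end{Lem}
\begin{proof}
If $\eta(x)\zeta(x)=1$, then $x=T-Y(x)-Z(x)$ is congruent to a number in $(T,T+u+v)$. This proves the first claim. For $0\le x<p$ put
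$$k(x)=\Big\lfloor\frac{x+\langle Y(x)\rangle+\langle Z(x)\rangle}p\Big\rfloor
=\Big\lfloor\frac Tp\Big\rfloor-\Big\lfloor\frac{Y(x)}p\Big\rfloor-\Big\lfloor\frac{Z(x)}p\Big\rfloor\in\{0,1,2\}.$$
Then $\beta(x)=k(x+v)-\zeta(x+v)-k(x)$ for $0\le x<u$. Hence $S=\sum_{0\le x<p}F(x)$, where
\begin{equation}
\label{e:F}
F=\begin{cases}
\eta\zeta+1-k&\text{if }0\le x<u;\\
-\eta(1-\zeta)&\text{if }u\le x<v;\\
k-2+(1-\eta)(1-\zeta)&\text{if }v\le x<u+v;\\
\eta\zeta&\text{if }u+v\le x<p.
\end{cases}
\end{equation}
In the first range $k=0$ forces $\eta\zeta=0$ and $k=2$ forces $\eta\zeta=1$, so that $F\in\{0,1\}$. In the third range $k=0$ forces $\eta=\zeta=0$ and $k=2$ excludes this, so that $F\in\{-1,0\}$. Now \eqref{e:bounds} follows.
\end{proof}

For cyclotomic coefficients the bounds $-v$ and $2u+v$ are due to Bzd\c ega \cite{Bz}. The next lemma connects values with coefficients. Its starting point \eqref{e:chi} is the formula used by Bachman \cite{B1,B3}, and the integer $\kappa$ in its proof is the basic tool of \cite{Bz}.

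\begin{Lem}
\label{l:transfer}
Let $I$ be a nonempty open interval and let $\alpha_0$ lie in its closure. There are arbitrarily large primes $q$ and $r>pq$ such that every value of slope $\alpha_0$ lies in $A\{pqr\}$, and every element of $A\{pqr\}$ is a value of some slope in $I$.
\end{Lem}
\begin{proof}
Choose a large prime $q$ with $uq\equiv1$, and an integer $e$ not divisible by $q$ such that $\alpha=pe/q$ lies in $I$ and is close to $\alpha_0$. Then choose a prime $r>pq$ with $vr\equiv 1\pmod p$ and $epr\equiv\pm1\pmod q$, the sign being that in $w\equiv\pm uv$. Dirichlet's theorem allows these choices. Write $uq=1+u'p$ and $vr=1+v'p$.

Each integer $j$ has a unique representation
$$j=xqr+ypr+zpq-\kappa pqr,\qquad 0\le x<p,\ \ 0\le y<q,\ \ 0\le z<r.$$
Put $\eta=[y\ge q-u']$ and $\zeta=[z\ge r-v']$. Since $r=uqr-u'pr$ and $q=vqr-v'pq$, passing from $j$ to $j-r$, $j-q$ and $j-q-r$ increases $\kappa$ by, respectively,
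\begin{equation}
\label{e:shifts}
[x<u]-\eta,\qquad [x<v]-\zeta,\qquad [x<u+v]-\eta-\zeta.
\end{equation}
Let $\chi(j)=[\kappa=0]$. Expanding
$$\Phi_{pqr}(X)=\frac{(1-X^{pqr})(1-X^p)(1-X^q)(1-X^r)}{(1-X^{qr})(1-X^{pr})(1-X^{pq})(1-X)}$$
as a power series, we find for $0\le \nu<pqr$ that
\begin{equation}
\label{e:chi}
a_{pqr}(\nu)=\sum_{\nu-p<j\le\nu}\big(\chi(j)-\chi(j-r)-\chi(j-q)+\chi(j-q-r)\big).
\end{equation}
All arguments here lie in $(-qr-pr-pq,\,pqr)$. There $\kappa\in\{0,1,2\}$, and so $\chi=g(\kappa)$ with $g(\kappa)=(\kappa-1)(\kappa-2)/2$. We have
$$g(\kappa)-g(\kappa+i)-g(\kappa+i')+g(\kappa+i+i')=ii',\qquad g(\kappa+1)-g(\kappa)=\kappa-1.$$
Together with \eqref{e:shifts}, these identities show that the summand in \eqref{e:chi} is given by \eqref{e:F}, with $\kappa$ in place of $k$.

As $j$ runs over the range of summation, $x$ takes each of the values $0,\ldots,p-1$ once. Replacing $j$ by $j\pm1$ increases $x$ by $w$ modulo $p$, and $y$ by $e$ modulo $q$. Thus $Y(x)=p(y+1/2)/q$, extended periodically, is a path of slope $\alpha$. Let $j_0$ be the middle one of the integers $j$, and put $T=j_0/(qr)+p/(2q)+p/(2r)$. Then
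$$Z(x)=\frac pr\Big(z+\frac12-\frac{j-j_0}{pq}\Big)-\kappa p.$$
We have $|j-j_0|/(pq)<1/(2q)$ and $1/p+1/(2q)<1/2$. It follows that $(Y,T)$ is regular, that the two definitions of $\eta$ and $\zeta$ agree, and that $k=\kappa+\lfloor T/p\rfloor$. Adding a constant to $k$ does not affect the sum of \eqref{e:F}, as the first and third ranges have equal length. Hence $a_{pqr}(\nu)$ is the value of $(Y,T)$. Since $0$ is among these coefficients, this proves the second assertion.

By the Chinese remainder theorem, the triple $(x,y,z)$ of the term with $m=0$ can be chosen freely by varying $\nu$. So, for large $q$ and $\alpha$ near $\alpha_0$, the pairs just constructed come arbitrarily close modulo $p$ to any given regular pair of slope $\alpha_0$. There are only finitely many values of slope $\alpha_0$, and the first assertion follows.
\end{proof}

\section{Two families of ternary polynomials}
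\label{s:families}
Let $\mu$ be an integer with $1\le\mu<p$ and $\mu uv\equiv\pm1$, and put $L=p/\mu$. The following two lemmas supply all our examples.

\begin{Lem}
\label{l:one}
If $N$ is an integer with $u<N\le\min\{u+v,\,p-v,\,L-u\}$, then $(\min\{N,v\},N)$ occurs at $p$.
\end{Lem}

\begin{Lem}
\label{l:two}
Suppose that $\mu=\omega t+1$ with integers $\omega\ge2$ and $t\ge1$. If $N<L$ is an integer with
$$u\le N\le u+v\le (t+2-\omega)L,$$
then $(\min\{N,v\},N+u)$ occurs at $p$.
\end{Lem}

For $\mu=1$, the case $N=p-v$ of Lemma \ref{l:one} is due to Bachman \cite{B2} and Moree and Ro\c su \cite[Theorem 3.1]{MR}, and the case $N=u+1$ is contained in \cite[Theorem 3]{B3}.

\begin{proof}[Proof of Lemmas \ref{l:one} and \ref{l:two}]
In the case of Lemma \ref{l:one} put $\omega=1$. Let $w$ be an inverse of $\mu$ modulo $p$. Given $x_0\in\mathbb Z$, write each integer $x$ as
$$x=x_0+\sigma L+\tau,\qquad \sigma\in\mathbb Z,\quad 0\le\tau<L.$$
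Then $m=\mu\tau$ is an integer with $0\le m<p$ and $x\equiv x_0+mw$. For $0<\lambda<\omega$ consider
\begin{equation}
\label{e:stair}
Y(x)=y_0-\omega\sigma L-\lambda\tau=y_0-\omega(x-x_0)+(\omega-\lambda)\tau.
\end{equation}
This is a path of slope $(\omega-\lambda)/\mu-\omega w$, and modulo $p$ every path of this slope has the form \eqref{e:stair}.

Note that $u/N<\omega$. Put $b=N$ if $\omega=1$ and $b=N+u$ otherwise. By Lemma \ref{l:transfer} it suffices to prove that $-\min\{N,v\}\le S\le b$ whenever $u/N<\lambda<\omega$, and that both bounds are attained for $\lambda=u/N$.

\medskip\noindent
\emph{The bounds.} Let $u/N<\lambda<\omega$. We have $Y(x)-Y(x+1)\ge\lambda$ for all $x$, so an interval of length $u$ contains at most $N$ of the numbers $Y(x)$. If $\omega=1$, then $Y(x+p)=Y(x)-p$, and hence $\eta(x)=1$ for at most $N$ residue classes $x$.

If $\omega\ge2$ and $0<x'-x<u+v$, then
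$$Y(x)-Y(x')<\omega tL=p-L<p-u.$$
Indeed, $x'-x<tL$. So in going from $x$ to $x'$ either $\sigma$ increases by at most $t-1$, or it increases by $t$ and $\tau$ decreases.

In both cases, therefore, \eqref{e:beta} applies, and any $u+v$ consecutive integers include at most $N$ with $\eta(x)=1$.

We claim that $S\ge-N$. If $\eta$ vanishes on $[u,v)$, this follows from \eqref{e:bounds}, as $u\le N$. Otherwise $M-u<Y(x')<M$ for some $x'\in[u,v)$ and $M\in p\mathbb Z$. For $0\le x<u$ we have $Y(x+v)<Y(x')<Y(x)$, and so either $\eta(x)=1$ or $M\in J_x$. Hence $\beta(x)\ge-\eta(x)$, and \eqref{e:S} gives
$$S\ge-\sum_{0\le x<u+v}\eta(x)\ge-N.$$

Lemma \ref{l:bounds} yields $S\ge -v$ and $S\le N+u$. It remains to show that $S\le N$ if $\omega=1$. By \eqref{e:bounds} we may assume that $\eta(x')=1$ for some $x'\in[u+v,p)$. If $0\le x<u$ and $\beta(x)=1$, then $J_x$ contains some $M\in p\mathbb Z$, and
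$$M-p<Y(x+p)<Y(x')<Y(x+v)<M.$$
Thus $Y(x')>M-u$, and so $\eta(x+v)=1$. Hence $\beta(x)\le\eta(x+v)$ for $0\le x<u$, and \eqref{e:S} gives $S\le\sum_{0\le x<p}\eta(x)\le N$.

\medskip
From now on $\lambda=u/N\le1$, and $\epsilon>0$ is sufficiently small. In the pairs below, both $Y$ and $Z$ are nonconstant linear functions of $\epsilon$, so these pairs are regular. Since $u<L$, it follows from \eqref{e:stair} that if $y_0=-iL-\epsilon$ with $i\in\mathbb Z$, then
\begin{equation}
\label{e:eta}
\eta(x)=1\iff \mu\mid\omega\sigma+i\ \text{ and }\ \tau<N.
\end{equation}
As $N\le L$, for each $\sigma$ exactly $N$ integers $x$ have $\tau<N$.

\medskip\noindent
\emph{The minimum.} Take $x_0=u$, $y_0=-\epsilon$ and $T=N-1+\lambda$. By \eqref{e:eta}, the integers $x\in[0,p)$ with $\eta(x)=1$ are $x=u+\tau$ with $0\le\tau<N$. For these
$$Z(x)=(1-\lambda)(N-1-\tau)+\epsilon\in(0,p-v),$$
and so $\zeta(x)=0$. For $0\le x<u$ we have $\sigma=-1$ and $\tau=x+L-u$, whence
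$$x+Y(x)\ge(\omega-\lambda)L+\lambda u-\epsilon>T.$$
For the last inequality use $L\ge N+u$ and $\lambda<1$ if $\omega=1$, and $L>N$ if $\omega\ge2$. Thus
$$Y(x+v)<0<T-x<Y(x),$$
and $\beta(x)=0$ by \eqref{e:beta}. Now \eqref{e:S} gives $S=-\min\{N,v\}$.

\medskip\noindent
\emph{The maximum for $\omega=1$.} Take $x_0=0$ and $T=p-N-2\epsilon$, and choose $y_0$ so that $Y(p-N)=-\epsilon$. At $x=p-N$ we have $\tau=L-N$, and therefore
$$Z(x)=(1-\lambda)(L-N-\tau)-\epsilon\qquad\text{for all }x.$$
At $x=p-N+i$ with $0\le i<N$ we have $Y(x)=-\lambda i-\epsilon$ and $Z(x)=-(1-\lambda)i-\epsilon$. Since $\lambda N=u$ and $(1-\lambda)N\le v$, this gives $\eta(x)=\zeta(x)=1$. These are all the $x\in[0,p)$ with $\eta(x)=1$, and none of them is below $v$.

For $0\le x<u$ we have $\tau=x<L-N$, and so $Z(x)>0$. It follows that
$$T-x-p<-N<Y(x+v)<Y(x)<T-x.$$
Since $0<Y(x)<p$ and $Y(x+v)>-u$, we obtain $\beta(x)=\eta(x+v)$. Hence $S=N$.

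\medskip\noindent
\emph{The maximum for $\omega\ge2$.} Take $x_0=u$, $y_0=-L-\epsilon$ and
$$T=tL+\min\{u,L-v\}-2\epsilon.$$
By \eqref{e:eta}, the classes with $\eta(x)=1$ are represented by the $N$ integers $x=u+tL+\tau$ with $0\le\tau<N$. These lie in $[u+v,p)$, because $tL\ge v$ and $u+N<2L\le p-tL$. For them
$$Z(x)\equiv\min\{0,L-u-v\}-(1-\lambda)\tau-\epsilon.$$
The right hand side lies in $(-v,0)$, since $(1-\lambda)\tau<v$ and $(1-\lambda)\tau\le N-u<L-u$. So the first sum in \eqref{e:S} equals $N$ and the second vanishes.

Now let $0\le x<u$. Then $Y(x)=(\omega-1)L-\lambda(x+L-u)-\epsilon>0$, and
$$x+Y(x)<(\omega-1)L-(\lambda L-u)<T.$$
Here we used that $\lambda L>u$, and that $T\ge(\omega-1)L-2\epsilon$, which holds because $t\ge\omega-1$ and $v\le(t+2-\omega)L$. At $x+v$ we have $0\le\sigma\le t-1$ and $\sigma L+\tau\le v-1$. Hence $Y(x+v)<0$ and
$$p+Y(x+v)>p-L-(\omega-1)(t-1)L-v=(t+\omega-1)L-v>T.$$
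Altogether
$$T-x-p<Y(x+v)<0<Y(x)<T-x,$$
and so $\beta(x)=1$. We conclude that $S=N+u$.
\end{proof}

\section{Proofs of Theorems \ref{t:main}a and \ref{t:uniform}}
\label{s:exist}
\begin{proof}[Proof of Theorem \ref{t:uniform}]
We may assume that $a\le b\le 2a$ and $b\ge 2$. On taking $c$ small we also have $p\ge4a$. If $a=b$, apply Lemma \ref{l:one} with $u=1$, $v=(p-1)/2$, $\mu=2$ and $N=a$.

Otherwise put $u=b-a$, and define $1\le v_1<p/2$ by $uv_1\equiv\pm1$. Let $\mu=2t+1$ be the smallest odd prime not dividing $v_1(p^2-4v_1^2)$. This number is positive and less than $p^3$, so that $\mu\ll\log p$ by Chebyshev's estimate. If $c$ is small enough, it follows that $a\le L/2$, where $L=p/\mu$.

Choose $j$ with $|j|\le t$ and $\mu\mid v_1+jp$. As $\mu\nmid v_1$ we have $j\ne0$, and as $\mu\nmid p\pm2v_1$ we have $|j|\ne t$. Thus the integer $v=|v_1+jp|/\mu$ satisfies
$$\mu uv\equiv\pm1,\qquad L/2<v<(t-1/2)L<p/2.$$
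In particular, $u\le a<v$ and $u+v<tL$. Lemma \ref{l:two} with $\omega=2$ and $N=a$ shows that $(a,a+u)=(a,b)$ occurs at $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}a]
By Theorem \ref{t:uniform} we may assume that $2a<b\le3a$.

Suppose first that $a\ge2$. Since $a^2+1$ is coprime to $3a^2$, there are infinitely many primes $p=(3t+1)a^2+1$ with $t\ge2$. For such a prime take
$$u=v=a,\qquad \omega=3,\qquad \mu=3t+1,\qquad N=b-a.$$
Then $\mu uv\equiv-1$ and $u\le N\le u+v\le a^2<L$. By Lemma \ref{l:two}, the pair $(a,b)$ occurs at $p$.

It remains to treat $(1,3)$. Let $p\ge 31$ be a prime with $p\equiv1\pmod 5$, and take $u=v=w=1$. We put
$$\alpha=\frac p5+\delta,\quad \delta=\frac1{2(p-1)},\quad x_0=p-3,\quad y_0=-\frac34,\quad T=p-\frac92.$$
The indices $m=0,3,4,p-1$ correspond to $x\equiv p-3,0,1,p-4$. As $5\mid p-1$, we may take
$$Y(p-3)=-\frac34,\qquad Y(p-4)=-\frac14,$$
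$$Y(0)=\frac{3p}5-\frac34+3\delta,\qquad Y(1)=\frac{4p}5-\frac34+4\delta.$$
Then $Z(p-3)=-3/4$ and $Z(p-4)=-1/4$, so $\eta\zeta=1$ at these two points.

Now increase both $x_0$ and $T$ by $1$, so that $x_0=p-2$ and $T=p-7/2$. This only moves the two points to $x=p-2$ and $p-3$. Next replace $\alpha$ by $2p/5+\delta$, which does not affect $Y$ or $Z$ modulo $p$ at these points. For the resulting pair
$$\langle Y(0)\rangle=\frac{4p}5-\frac34+2\delta,\qquad \langle Y(1)\rangle=\frac p5-\frac34+3\delta.$$
More generally, the same calculation applies to $\alpha=ip/(p-1)+\delta$ for any integer $i$. With $x_0=p-2$, $y_0=-3/4$ and $T=p-7/2$ we always have $\eta\zeta=1$ at $x=p-3$ and $x=p-2$, while
$$Y(0)\equiv2\alpha-\frac34,\qquad Y(1)\equiv3\alpha-\frac34.$$
This holds for every prime $p\ge 31$, and it remains to choose $p$ and $i$ so that $\langle Y(0)\rangle<T<\langle Y(1)\rangle<p-1$. Let $p\equiv2\pmod 3$ and $i=(p-2)/3$. Then $3\alpha=p-1+\delta$, and so
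$$\langle Y(1)\rangle=p-\frac74+\delta,\qquad 0<\langle Y(0)\rangle<\frac{2p}3<T.$$
Hence $\beta(0)=1$ and $\eta(1)=0$. After a small change of $y_0$ to ensure regularity, \eqref{e:S} and Lemma \ref{l:bounds} give $S=3$. By Lemmas \ref{l:bounds} and \ref{l:transfer} there are primes $q$ and $r$ with $3\in A\{pqr\}\subseteq[-1,3]$. Since $\Phi_{pqr}$ has a negative coefficient, $(1,3)$ occurs at each of these infinitely many primes $p$.
\end{proof}

\section{Proof of Theorem \ref{t:main}b}
\label{s:upper}
Let $n=pqr$ be ternary. Fix a sign, and define $f$ on $\mathbb Z/n\mathbb Z$ by $f(j)=\pm a_n(j)$ for $0\le j<n$. Write $\min f=-a$, so that $a\ge1$. We have to show that $f<6a$.

For $d\mid n$ let $f_d(j)$ be the mean of $f$ over the residue class of $j$ modulo $d$. Then $|f_1|=1/n$, because $\Phi_n(1)=1$. The Fourier transform of $f$ vanishes at the primitive $n^{\text{th}}$ roots of unity. By inclusion and exclusion this gives
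\begin{equation}
\label{e:dec}
f=f_{qr}+f_{pr}+f_{pq}-E,\qquad\text{where }E=f_p+f_q+f_r-f_1.
\end{equation}

We first bound $f_p$, $f_q$ and $f_r$. At a primitive $r^{\text{th}}$ root of unity $\xi$ we have
$$\Phi_n(\xi)=\frac{1}{\Phi_{pq}(\xi)}=\frac{1-\xi^p}{1-\xi}\cdot\frac{1-\xi^q}{1-\xi^{pq}}.$$
Each factor on the right is a sum of distinct powers of $\xi$, and the first has $p$ terms. So the product equals $\sum_{0\le i<r}e_i\xi^i$ with $0\le e_i\le p$. The numbers $\pm pqf_r(i)$ differ from the $e_i$ by a constant, and hence any two values of $f_r$ differ by at most $1/q$. The same argument gives the bound $1/r$ for $f_q$. For $f_p$ both factors have fewer than $p$ terms, and we get the bound $p/(qr)<1/r$. Since all three functions have mean $f_1$,
\begin{equation}
\label{e:small}
\max f_p+\max f_q+\max f_r\le 3f_1+\frac1q+\frac2r.
\end{equation}

Next, $f(j)=0$ for $\varphi(n)<j<n$. This is a run of $qr+pr+pq-p-q-r$ consecutive integers, and its length is at least $\max\{qr,2pr,3pq\}$. So every class modulo $qr$, $pr$ or $pq$ contains at least one, two or three zeros of $f$, respectively. Therefore
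\begin{equation}
\label{e:low}
f_{qr}\ge-a+\frac1p,\qquad f_{pr}\ge-a+\frac2q,\qquad f_{pq}\ge-a+\frac3r.
\end{equation}

Given $j$, choose zeros $j_1,j_2,j_3$ of $f$ that are congruent to $j$ modulo $qr$, $pr$, $pq$, respectively. Evaluating \eqref{e:dec} at $j_1$ we find that
$$f_{qr}(j)=f_{qr}(j_1)=-f_{pr}(j_1)-f_{pq}(j_1)+E(j_1),$$
and similarly for $f_{pr}(j)$ and $f_{pq}(j)$. By \eqref{e:dec} and \eqref{e:low} it follows that
$$f(j)\le6a-2\Big(\frac1p+\frac2q+\frac3r\Big)+E(j_1)+E(j_2)+E(j_3)-E(j).$$
The last four terms add up to
$$f_p(j_1)+f_q(j_2)+f_r(j_3)+f_p(j)+f_q(j)+f_r(j)-2f_1.$$
On applying \eqref{e:small} we arrive at
$$f(j)\le6a-2\Big(\frac1p+\frac1q+\frac1r\Big)+\frac4n<6a,$$
as required.\qed

\section{Diameters, optimal polynomials and modular inverses}
\label{s:inverses}
Both proofs in this section apply Lemma \ref{l:one} with $\mu=1$. The task is then to find mutually inverse residues in prescribed intervals.

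\begin{proof}[Proof of Theorem \ref{t:diam}]
If $d\le cp/\log p$, apply Theorem \ref{t:uniform} to the pair $(\lfloor d/2\rfloor,\lceil d/2\rceil)$.

Suppose that $d>cp/\log p$. Weil's bound for Kloosterman sums implies that for intervals $I,J\subseteq(0,p)$ the congruence $uv\equiv1\pmod p$ has $|I||J|/p+O(p^{1/2+o(1)})$ solutions with $u\in I$ and $v\in J$; see \cite{Shp}. So for large $p$ there is a solution with
$$d/4<u<d/3,\qquad 3d/8<v<d/2.$$
Put $N=d-v$. Then $u<v<N<5d/8<u+v$ and $N\le p-v\le p-u$. By Lemma \ref{l:one}, the pair $(v,d-v)$ occurs at $p$.
\end{proof}

It was pointed out in \cite{KMSZ} that further optimal heights might be obtained from \cite{MR} by studying the distribution of inverses. The input we use for this is due to Fouvry and Shparlinski.

\begin{Lem}[{\cite[Theorem 3.1]{FS}}]
\label{l:FS}
Let $\epsilon>0$, $Q\ge2$, $\gcd(k,Q)=1$ and $Q^{3/4}\le x\le Q^{4/3}$. Then
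$$\sum_{\substack{x\le p<2x\\ p\nmid Q}}\exp(2\pi ik\bar p/Q)\ll_\epsilon\big(x^{15/16}+x^{2/3}Q^{1/4}\big)Q^{\epsilon},$$
where $p$ runs over primes and $\bar p$ is the inverse of $p$ modulo $Q$.
\end{Lem}

\begin{proof}[Proof of Theorem \ref{t:opt}]
If $a$ is counted by $K(h)$, then $p=a+h<2h$ is prime. The corrected Sister Beiter conjecture, proved in \cite{JMRSV} following ideas of Zhao and Zhang, states that $A(pqr)\le2p/3$. Thus $3h/2\le p<2h$, and the upper bound follows from the prime number theorem.

Conversely, let $p=\theta h$ be a prime with $3/2<\theta<2$. Put $v=p-h$ and define $1\le u<p/2$ by $uv\equiv\pm1\pmod p$. If
\begin{equation}
\label{e:window}
\frac2\theta-1\le\frac up\le1-\frac1\theta,
\end{equation}
then $2h-p\le u\le v$. By Lemma \ref{l:one} with $N=h$ the pair $(p-h,h)$ then occurs at $p$, and the corresponding polynomial is optimal.

Let $\bar p$ be the inverse of $p$ modulo $h$, and $\bar h$ that of $h$ modulo $p$. Since $\bar h/p+\bar p/h\equiv1/(hp)\pmod 1$, we have
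$$u/p=\|\bar p/h\|+O(h^{-2}),$$
where $\|\cdot\|$ is the distance to the nearest integer. For a fixed integer $k\ne0$, reduce $k/h$ to lowest terms and apply Lemma \ref{l:FS} on dyadic intervals, treating the primes up to $2h^{3/4}$ trivially. This gives, uniformly for $x\le2h$,
$$\sum_{p\le x,\ p\nmid h}\exp(2\pi ik\bar p/h)\ll_{k,\epsilon}h^{15/16+\epsilon}.$$
By Weyl's criterion and the prime number theorem, the points $(p/h,\bar p/h)$ become equidistributed in $(3/2,2)\times\mathbb R/\mathbb Z$ as $h\to\infty$. The number of primes satisfying \eqref{e:window} is therefore asymptotic to
$$\frac h{\log h}\int_{3/2}^2 2\Big(2-\frac3\theta\Big)\,d\theta=c_0\frac h{\log h}.$$
Different primes give different numbers $a=p-h$, and the lower bound follows.
\end{proof}

\section{The remaining range}
Theorem \ref{t:main} falls short of a complete classification of the ternary coefficient sets. Up to symmetry, it leaves open the pairs with $3a<b<6a$. Our examples with $b=3a$ have $u=v$ and attain both of the bounds $-v$ and $2u+v$ of Lemma \ref{l:bounds}. No larger ratio is possible as long as the minimum equals $-v$, so an example in the remaining range would have to be of a different kind. We have neither found one nor been able to exclude it.

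\begin{Quest}
Does $(a,b)$ occur if and only if $1/3\le b/a\le3$?
\end{Quest}

\end{document}
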